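\documentclass{amsart}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem*{THMMAIN}{Theorem~\ref{thm:main}}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}

\begin{document}
\title{Even-cycle decomposability is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a graph \emph{even-cycle decomposable} when its edges can be covered by pairwise edge-disjoint cycles of even length. Theorems of Seymour (1981) and Zhang (1994) make this property easy to test for planar graphs and for graphs with no $K_5$-minor. Its complexity for general graphs has remained open.

We prove that the problem is NP-complete. It stays so for simple $2$-connected graphs of maximum degree $4$, for simple $2$-connected $d$-regular graphs for each even $d\ge 6$, and for a proper minor-closed class. This answers two questions of Diko and Maz\'ak. The proof rests on a piece of the Petersen graph through which two cycles can exchange parity although no cycle can cross it.
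\end{abstract}

\keywords{even-cycle decomposition, Eulerian graph, signed graph, Petersen graph, NP-completeness}

\maketitle

\section{Introduction}\label{sec:intro}
We call a graph \emph{even-cycle decomposable} when its edges can be covered by pairwise edge-disjoint cycles of even length. Such a graph has no loops and is \emph{Eulerian}, meaning that all its degrees are even. Since a cycle stays within one block, each block also has an even number of edges. Let us say that a graph meeting these three conditions is \emph{admissible}. In several important classes there is no further obstruction. The following theorem was proved for planar graphs by Seymour~\cite{Seymour} and in full by Zhang~\cite{Zhang}.

\begin{THM}[Seymour~\cite{Seymour}, Zhang~\cite{Zhang}]\label{thm:zhang}
A graph with no $K_5$-minor is even-cycle decomposable if and only if it is admissible.
\end{THM}

There is a companion result for odd minors.

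\begin{THM}[Huynh, Oum, and Verdian-Rizi~\cite{HOV}]\label{thm:hov}
A graph with no odd-$K_4$-minor is even-cycle decomposable if and only if it is admissible.
\end{THM}

In both classes, therefore, decomposability can be tested in linear time. In general admissibility is not enough, as $K_5$ shows. Infinite families of admissible graphs without a decomposition were found by Rizzi~\cite{Rizzi}, by Markstr\"om~\cite{Markstrom}, and by M\'a\v{c}ajov\'a and Maz\'ak~\cite{MM}, but no characterization has emerged.

Diko and Maz\'ak~\cite{DM} recently raised the question of whether the existence problem is NP-hard. They observed that a restricted version is hard. For fixed $k\ge2$, it is NP-complete to decide whether a $2k$-regular graph decomposes into $k$ families of vertex-disjoint even cycles, because this amounts to $2k$-edge-colouring~\cite{LG}. As they point out, this leaves the unrestricted problem open. They also asked whether some simple $2$-connected $6$-regular or $8$-regular graph with an even number of edges fails to be even-cycle decomposable.

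We answer both questions.

\begin{THM}\label{thm:main}
Deciding whether a graph is even-cycle decomposable is NP-complete. This holds even for each of the following classes:
\begin{enumerate}[(i)]
\item simple $2$-connected graphs of maximum degree $4$;
\item simple $2$-connected $d$-regular graphs, for any fixed even $d\ge6$;
\item simple graphs with no $K_t$-minor, where $t$ is an absolute constant.
\end{enumerate}
\end{THM}

The degree bound in (i) cannot be lowered, since an Eulerian graph of maximum degree less than $4$ is a disjoint union of cycles and isolated vertices. Part (iii) shows that, unless $\mathrm{NP}=\mathrm{coNP}$, Theorem~\ref{thm:zhang} cannot be extended to a good characterization in every proper minor-closed class. The reduction has two further consequences.

\begin{COR}\label{cor:regular}
For each even $d\ge6$, infinitely many simple $2$-connected $d$-regular graphs with an even number of edges are not even-cycle decomposable.
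\end{COR}

\begin{COR}\label{cor:eth}
Under the Exponential Time Hypothesis, no algorithm decides in time $2^{o(n)}$ whether an $n$-vertex graph of maximum degree $4$ is even-cycle decomposable.
\end{COR}

Our method does not reach $4$-regular graphs, $3$-connected graphs, or graphs with no $K_6$-minor, and we leave the complexity of these cases open.

The gadgets come from a known example. Seymour~\cite{Seymour} obtained an admissible graph with no decomposition by replacing each edge of a perfect matching of the Petersen graph with a triangle. A signed form of this example, with a proof due to Heo, appears in~\cite{HOV}. We delete one matching edge together with its ends, which leaves a gadget with two edges hanging on the left and two on the right. No cycle of a decomposition can cross from left to right. The key point is that parity can still be moved from one side to the other. We use the gadget twice: first to tie together the parities of two distant edges, and then as a switch that can be crossed only when a certain edge has the right parity. A cyclic arrangement of switches then behaves like a Boolean variable.

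We proceed as follows. Section~\ref{sec:signed} sets up signed graphs and two small building blocks. Section~\ref{sec:frame} analyses the Petersen gadget, and Section~\ref{sec:couple} uses it to couple pairs of edges. In Section~\ref{sec:formula} we encode a Boolean formula, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} and its corollaries.

\section{Signed graphs, bundles, and locks}\label{sec:signed}
Graphs may have loops and parallel edges unless they are said to be simple. As in~\cite{HOV}, it is convenient to record parities by signs. In a \emph{signed graph}, each edge is either \emph{positive} or \emph{negative}. The \emph{sign} $\sigma(H)\in\mathbb Z_2$ of a subgraph $H$ is its number of negative edges modulo $2$, and a cycle is \emph{balanced} if its sign is $0$. To \emph{flip} an edge is to change its sign.

A \emph{decomposition} of a signed graph is a partition of its edges into balanced cycles. We regard an unsigned graph as having only negative edges, so that its decompositions are exactly its even-cycle decompositions. We say that a subgraph $H$ \emph{splits into} paths $P$ and $Q$ if $E(H)$ can be partitioned into $P$, $Q$, and some number of balanced cycles.

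A \emph{segment} of a signed graph is a subgraph $L$ with two distinct vertices $u$ and $w$, its \emph{left} and \emph{right ends}, such that
\begin{itemize}
\item each end is incident with exactly two edges outside $L$, neither of them a loop, and
\item no other vertex of $L$ is incident with an edge outside $L$.
\end{itemize}
The segment is \emph{tight} if $L$ itself has no decomposition.

\begin{LEM}\label{lem:tight}
Let $L$ be a tight segment of a signed graph $G$, with ends $u$ and $w$, and let $\mathcal C$ be a decomposition of $G$. If a cycle of $\mathcal C$ contains an edge outside $L$ at $u$ or at $w$, then it contains a $u$-$w$ path in $L$ and exactly one edge outside $L$ at each end.
\end{LEM}

\begin{proof}
A cycle with edges both inside and outside $L$ consists of a $u$-$w$ path in $L$ and a $u$-$w$ path outside $L$. Since $L$ is tight, $\mathcal C$ contains such a cycle $C$. Now $C$ uses one of the two outside edges at $u$. The cycle of $\mathcal C$ through the other one must leave $u$ by an edge of $L$, so it too has edges both inside and outside $L$. The same argument applies at $w$.
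\end{proof}

From now on, fix an even integer $d\ge4$. We need two kinds of segments. A \emph{bundle} consists of $d-2$ parallel edges between $u$ and $w$. A \emph{lock} has six vertices $u,a,b,b',a',w$, and all its edges are negative. Its edge multiplicities are as follows (see Figure~\ref{fig:gadgets}).
\[
\begin{array}{c|cccc}
 & ua\text{ and }wa' & ab\text{ and }a'b' & ub\text{ and }wb' & bb'\\ \hline
d=4 & 1&1&1&2\\
d\ge6 & d-3&3&1&d-4
\end{array}
\]
Bundles and locks have an even number of edges, and their ends have degree $d-2$. The other vertices of a lock have degree $d$, except that $a$ and $a'$ have degree $2$ when $d=4$.

\begin{LEM}\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item A lock is tight. For each $\alpha\in\mathbb Z_2$, it splits into two $u$-$w$ paths that both have sign $\alpha$.
\item A bundle with no positive edge has a decomposition, and it also splits into two $u$-$w$ paths.
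\item A bundle with exactly one positive edge is tight, and it splits into two $u$-$w$ paths of different signs.
\end{enumerate}
\end{LEM}

\begin{proof}
The block of a lock on $\{u,a,b\}$ has an odd number of edges, so a lock is tight. Removing balanced $2$-cycles reduces any lock to the lock for $d=4$. The latter is the union of the paths $ubb'w$ and $uabb'a'w$, of sign $1$. It is also the union of the paths $ubb'a'w$ and $uabb'w$, of sign $0$. This proves (i).

For (ii) and (iii), remove pairs of negative edges until two edges remain. In case (iii) the bundle has sign $1$, so it has no decomposition.
\end{proof}

Parallel edges can be eliminated at the end of the construction. To \emph{inflate} a non-loop edge $yy'$ of a graph, delete it, add a new copy of $K_{d,d}$ with one edge $pp'$ removed, and add the edges $yp$ and $y'p'$.

\begin{LEM}\label{lem:inflate}
Inflating an edge does not affect whether a graph is even-cycle decomposable.
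\end{LEM}

\begin{proof}
In a decomposition of the new graph, one cycle contains both $yp$ and $y'p'$. It joins them by a $p$-$p'$ path of odd length, and the other edges of the copy form cycles inside the copy. So we can restore $yy'$ without changing the parity of that cycle.

Conversely, $K_{d,d}$ is Eulerian and bipartite. Hence $K_{d,d}-pp'$ consists of a $p$-$p'$ path of odd length and some even cycles. This path, together with $yp$ and $y'p'$, can replace $yy'$.
\end{proof}

Inflation also preserves $2$-connectivity, the degrees of the old vertices, and the parity of the number of edges. All new vertices have degree $d$.

\begin{figure}
\centering
\tikzset{v/.style={circle,draw,fill=black!50,inner sep=0pt,minimum width=4pt}}
\begin{tikzpicture}[scale=.85]
\node[v,label=below:$u$] (u) at (0,1) {};
\node[v,label=above:$a$] (a) at (.7,2.1) {};
\node[v,label=below:$b$] (b) at (1.4,1) {};
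\node[v,label=below:$b'$] (bb) at (2.8,1) {};
\node[v,label=above:$a'$] (aa) at (3.5,2.1) {};
\node[v,label=below:$w$] (w) at (4.2,1) {};
\draw (u)--(a)--(b)--(u);
\draw (w)--(aa)--(bb)--(w);
\draw (b) to[bend left] (bb);
\draw (b) to[bend right] (bb);
\begin{scope}[xshift=7.3cm]
\foreach \i/\y in {1/3,2/2,3/1,4/0}
  \node[v,label=left:$u_{\i}$] (u\i) at (0,\y) {};
\foreach \i/\y in {2/3,4/2,1/1,3/0}
  \node[v,label=right:$w_{\i}$] (w\i) at (2.5,\y) {};
\foreach \i in {1,2,3,4} \draw[line width=2.5pt,black!35] (u\i)--(w\i);
\draw (u1)--(u2)--(u3)--(u4);
\draw (w2)--(w4)--(w1)--(w3);
\draw[dashed] (u1)--++(-.7,.7);
\draw[dashed] (u4)--++(-.7,-.7);
\draw[dashed] (w2)--++(.7,.7);
\draw[dashed] (w3)--++(.7,-.7);
\end{scope}
\end{tikzpicture}
\caption{A lock for $d=4$, and a frame. (Thick lines stand for the segments $L_i$, and dashed lines are legs.)}
\label{fig:gadgets}
\end{figure}

\section{The Petersen frame}\label{sec:frame}
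A \emph{frame} $F$ consists of four disjoint segments $L_1,\dots,L_4$, where $L_i$ has ends $u_i$ and $w_i$, together with the six negative edges
\[
u_1u_2,\quad u_2u_3,\quad u_3u_4,\qquad w_2w_4,\quad w_4w_1,\quad w_1w_3.
\]
It is joined to the rest of the graph by exactly four edges. These are the \emph{left legs}, one at $u_1$ and one at $u_4$, and the \emph{right legs}, one at $w_2$ and one at $w_3$ (see Figure~\ref{fig:gadgets}). The legs are not part of $F$ and may have either sign.

We always take $L_2$, $L_3$, and $L_4$ to be locks. If $L_1$ is also a lock, then $F$ is a \emph{coupler}. If $L_1$ is a bundle, then $F$ is a \emph{switch}. In a switch, one edge of $L_1$ is designated as the \emph{key}, and all other edges are negative. The switch is \emph{blocked} if its key is positive and \emph{open} otherwise.

Every frame has an even number of edges. Thus $\sigma(F)=1$ for a blocked switch, and $\sigma(F)=0$ for an open switch or a coupler.

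The first lemma is the obstruction behind Seymour's example.

\begin{LEM}\label{lem:block}
Let $F$ be a coupler or a blocked switch in a signed graph $G$. The cycles of any decomposition of $G$ divide $E(F)$ into a $u_1$-$u_4$ path, a $w_2$-$w_3$ path, and balanced cycles. In particular, the two left legs lie on the same cycle.
\end{LEM}

\begin{proof}
The decomposition divides $E(F)$ into balanced cycles and two paths, whose ends are $u_1,u_4,w_2,w_3$ in some order. Colour the left legs and the edges $u_iu_j$ red. Colour the right legs and the edges $w_iw_j$ blue.

All four segments are tight by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:tight}, a cycle with a coloured edge at an end of $L_i$ crosses $L_i$ once, and has one red and one blue edge there. Contract each $L_i$ to a vertex $i$. Then $F$ becomes the simple graph $K_4$, with red edges $12,23,34$ and blue edges $24,41,13$. Its six edges are divided into two paths and some cycles. Colours alternate along each of these, also when the paths are extended by their legs.

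Suppose that one path joins a left leg to a right leg. Then so does the other. By alternation, each has even length in $K_4$. This length is not $0$, because the four legs are at different vertices of $K_4$, and it is at most $3$. So both paths have length $2$. The two remaining edges of $K_4$ must then be a union of cycles, which is impossible.
\end{proof}

We next show that the total sign of a frame can be shared between its two sides in any way we like.

\begin{LEM}\label{lem:share}
Let $F$ be a coupler or a switch, and let $\alpha,\beta\in\mathbb Z_2$ satisfy $\alpha+\beta=\sigma(F)$. Then $F$ splits into a $u_1$-$u_4$ path of sign $\alpha$ and a $w_2$-$w_3$ path of sign $\beta$ that are vertex-disjoint.
\end{LEM}

\begin{proof}
By Lemma~\ref{lem:basic}, each $L_i$ splits into two $u_i$-$w_i$ paths $P_i$ and $Q_i$. The two paths
\[
P_1+w_1w_4+P_4\qquad\text{and}\qquad P_2+u_2u_3+P_3
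\]
are vertex-disjoint and have the required ends. Since $L_4$ and $L_2$ are locks, we can choose the signs of $P_4$ and $P_2$ so that these paths have signs $\alpha$ and $\beta$. What remains of $F$, apart from balanced cycles inside the segments, is the cycle
\[
Q_1+u_1u_2+Q_2+w_2w_4+Q_4+u_4u_3+Q_3+w_3w_1.
\]
Its sign is $\sigma(F)+\alpha+\beta=0$.
\end{proof}

Lastly, an open switch can be crossed.

\begin{LEM}\label{lem:open}
An open switch splits into a $u_1$-$w_2$ path and a $u_4$-$w_3$ path.
\end{LEM}

\begin{proof}
The bundle $L_1$ has a decomposition of its own. For $i\in\{2,3,4\}$, split $L_i$ into two $u_i$-$w_i$ paths $P_i$ and $Q_i$. Take the paths
\[
u_1u_2+P_2\qquad\text{and}\qquad P_4+w_4w_2+Q_2+u_2u_3+P_3.
\]
This leaves the cycle $Q_3+u_3u_4+Q_4+w_4w_1+w_1w_3$, which we make balanced by choosing the sign of $Q_3$.
\end{proof}

\section{Coupling pairs of edges}\label{sec:couple}
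Let $e=y_1y_2$ and $f=y_3y_4$ be distinct edges of a signed graph, either of which may be a loop. To \emph{couple} $e$ and $f$, delete them and add a new coupler with left legs $y_1u_1,y_2u_4$ and right legs $y_3w_2,y_4w_3$. The leg $y_1u_1$ inherits the name and the sign of $e$, and the leg $y_3w_2$ inherits those of $f$. The other two legs are negative.

\begin{LEM}\label{lem:couple}
Let $G'$ be obtained from a signed graph $G$ by coupling $e$ and $f$. Then $G'$ has a decomposition if and only if $G$ has one, either with its given signs or with both $e$ and $f$ flipped.
\end{LEM}

\begin{proof}
Let $F$ be the new coupler, and suppose that $G'$ has a decomposition. By Lemma~\ref{lem:block}, it divides $E(F)$ into a $u_1$-$u_4$ path $P$, a $w_2$-$w_3$ path $Q$, and balanced cycles. Since $\sigma(F)=0$, the paths $P$ and $Q$ have the same sign $\alpha$. Together with its two legs, $P$ has sign $\sigma(e)+\alpha+1$. Likewise, $Q$ with its two legs has sign $\sigma(f)+\alpha+1$.

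Discard the cycles inside $F$, and replace the two extended paths by $e$ and $f$. This gives a partition of $E(G)$ into cycles. They are balanced for the given signs if $\alpha=1$, and they are balanced after flipping $e$ and $f$ if $\alpha=0$.

For the converse, Lemma~\ref{lem:share} provides such paths $P$ and $Q$ for either value of $\alpha$. Substitute them, with their legs, for $e$ and $f$. Since $P$ and $Q$ are vertex-disjoint, every cycle remains a cycle, even if it contains both $e$ and $f$.
\end{proof}

Now let $B$ be a graph, and let $\mathcal P$ be a list of pairs of distinct edges of $B$. An edge may belong to several pairs. Let $B[\mathcal P]$ be the result of coupling these pairs one after another. Inherited names are used when an edge is coupled more than once. All edges of $B[\mathcal P]$ are negative, so it is an ordinary graph.

For $S\subseteq\mathcal P$, let $B_S$ be the signed graph on $B$ in which an edge is positive exactly when it belongs to an odd number of pairs in $S$.

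\begin{LEM}\label{lem:choice}
The graph $B[\mathcal P]$ is even-cycle decomposable if and only if $B_S$ has a decomposition for some $S\subseteq\mathcal P$.
\end{LEM}

\begin{proof}
Undo the couplings in reverse order, applying Lemma~\ref{lem:couple} each time. Only edges that bear the name of an edge of $B$ are ever flipped. Hence the remaining couplers, and their legs that inherited no name, stay negative, and the lemma applies at every step.
\end{proof}

\section{Encoding a formula}\label{sec:formula}
Let $\varphi$ be a Boolean formula in conjunctive normal form with exactly three literals in each clause. A variable may appear more than once in a clause. By an \emph{occurrence} we mean one of the three positions in one of the clauses. We build a graph $B$ and a list $\mathcal P$ from $\varphi$. The components of $B$ are the rings and clause gadgets defined below.

\subsection*{Rings} The ring of a variable $x$ is made of the following disjoint \emph{elements}:
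\begin{itemize}
\item a bundle for each occurrence of the literal $x$, with one of its edges designated as the \emph{key};
\item a switch for each occurrence of the literal $\neg x$;
\item one or more further bundles, called \emph{idle}.
\end{itemize}
Thus there are at least two elements. Arrange them in any cyclic order, and join each element to the next by two edges, called a \emph{junction}. For a bundle, both edges of the preceding junction are at its left end, and both edges of the following junction are at its right end. For a switch, the preceding junction forms its left legs and the following junction forms its right legs. Every ring has an even number of edges.

For an occurrence $o$, let $k_o$ be the key of its element, and let $s_o$ be one of the two edges in the junction preceding that element.

\subsection*{Clause gadgets} For a clause $c$, take $d-2$ parallel edges between two new vertices $v_c$ and $v'_c$. Add a loop $\ell_c$ at $v_c$ and a loop $\ell'_c$ at $v'_c$.

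\subsection*{Pairs} For each occurrence $o$ in a clause $c$, the list $\mathcal P$ contains the two pairs $(k_o,\ell_c)$ and $(s_o,\ell'_c)$.

\medskip
The first pair lets a clause select one of its literals. The second serves only to keep the total sign of the ring equal to $0$.

\begin{LEM}\label{lem:sound}
If $B_S$ has a decomposition for some $S\subseteq\mathcal P$, then $\varphi$ is satisfiable.
\end{LEM}

\begin{proof}
Fix such a decomposition. Call an occurrence $o$ \emph{selected} if $k_o$ is positive in $B_S$. Every loop $\ell_c$ is a cycle of the decomposition, so it is positive. Hence $S$ contains a pair $(k_o,\ell_c)$. This is the only pair containing $k_o$, so every clause has a selected occurrence.

We claim that $x$ and $\neg x$ cannot both have selected occurrences. Otherwise the ring of $x$ contains a tight bundle $D$ and a blocked switch $F$. By Lemma~\ref{lem:tight}, some cycle $C$ of the decomposition contains exactly one edge of the junction preceding $D$. That junction and the junction preceding $F$ together form an edge cut of the ring. Since $C$ meets every cut in an even number of edges, it contains exactly one left leg of $F$. This contradicts Lemma~\ref{lem:block}.

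We may therefore assign truth values so that every selected occurrence is true. This assignment satisfies $\varphi$.
\end{proof}

\begin{LEM}\label{lem:complete}
If $\varphi$ is satisfiable, then $B_S$ has a decomposition for some $S\subseteq\mathcal P$.
\end{LEM}

\begin{proof}
Fix a satisfying assignment, and choose one true occurrence in each clause. Let $S$ consist of both pairs of every chosen occurrence. The positive edges of $B_S$ are the loops and the edges $k_o$ and $s_o$ of the chosen occurrences $o$. So each clause gadget decomposes into two balanced loops and balanced $2$-cycles.

Consider the ring of a variable $x$. Its sign is $0$, since it has an even number of edges and its positive edges come in pairs. There are two cases.

Suppose first that no occurrence of the literal $x$ is chosen. Then every bundle element has a decomposition of its own. We regard the left and right ends of such a bundle as a \emph{left path} and a \emph{right path}, each with no edges. By Lemma~\ref{lem:share}, each switch $F$ splits into a left path from $u_1$ to $u_4$ of sign $\sigma(F)$ and a right path from $w_2$ to $w_3$ of sign $0$.

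Each junction forms a cycle with the right path of the element before it and the left path of the element after it. If the element after it belongs to a chosen occurrence, then the junction and that left path both have sign $1$. Otherwise both have sign $0$. So all these cycles are balanced, and the ring has a decomposition.

Now suppose that some occurrence of the literal $x$ is chosen, and let $D$ be its bundle. No occurrence of $\neg x$ is chosen, so every switch in the ring is open. By Lemmas~\ref{lem:basic} and~\ref{lem:open}, each element splits into two paths from left to right. Join the paths of the elements other than $D$ along the junctions. We obtain two edge-disjoint walks $R_1$ and $R_2$ from the right end of $D$ around the ring to its left end. Each passes through every other element exactly once, so each is a path.

The bundle $D$ splits into one positive and one negative edge. Since the ring has sign $0$, it follows that $R_1$ and $R_2$ have different signs. Close the path of sign $1$ with the negative edge and the other path with the positive edge. Both resulting cycles are balanced, and again the ring has a decomposition.
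\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to check that the construction can be carried out within the three classes. For (i) and (ii) we need the following lemma. Call $\varphi$ \emph{connected} if its variables cannot be partitioned into two non-empty sets so that each clause takes all its variables from one of them.

We fix the order of the couplings as follows. For each clause $c$, the pairs containing $\ell_c$ are coupled in the order of the three occurrences in $c$, and so are the pairs containing $\ell'_c$. Each time, the edge of the ring plays the role of $e$, and $v_c$ or $v'_c$ plays the role of $y_3$. Thus each loop is replaced by a closed chain that runs from $v_c$ or $v'_c$ through three couplers in that order.

\begin{LEM}\label{lem:conn}
If $\varphi$ is connected, then $B[\mathcal P]$ is $2$-connected.
\end{LEM}

\begin{proof}
If each segment of a frame is replaced by a single edge, the resulting graph has the Hamilton cycle $u_1u_2w_2w_4u_4u_3w_3w_1$. Replacing an edge of a $2$-connected graph by a bundle or a lock preserves $2$-connectivity. Hence every frame is $2$-connected.

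After one vertex is deleted from a ring, every element is still connected, and at most one junction has lost both of its edges. So every ring is $2$-connected. It remains $2$-connected when one of its edges is replaced by a coupler and the two left legs of that coupler. Therefore the ring of $x$ and the couplers of its occurrences induce a $2$-connected subgraph $H_x$ of $B[\mathcal P]$.

Suppose that distinct variables $x$ and $x'$ occupy consecutive positions in a clause $c$. Then $H_x$ and $H_{x'}$ are joined by an edge of the chain replacing $\ell_c$ and by an edge of the chain replacing $\ell'_c$. These two edges are disjoint, because their ends lie in four different couplers. Since $\varphi$ is connected, the subgraphs $H_x$ together induce a $2$-connected graph. The only other vertices are the $v_c$ and $v'_c$, and each of them has two distinct neighbours in this graph.
\end{proof}

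For (iii) we start from a planar problem.

\begin{THM}[Moore and Robson~\cite{MR}]\label{thm:mr}
The following problem is NP-complete. Given a cubic planar bipartite graph $\Gamma$ with sides $X$ and $Y$, decide whether some subset of $X$ contains exactly one neighbour of each vertex of $Y$.
\end{THM}

For convenience we repeat the statement that we are proving.

\begin{THMMAIN}
Deciding whether a graph is even-cycle decomposable is NP-complete. This holds even for each of the following classes:
\begin{enumerate}[(i)]
\item simple $2$-connected graphs of maximum degree $4$;
\item simple $2$-connected $d$-regular graphs, for any fixed even $d\ge6$;
\item simple graphs with no $K_t$-minor, where $t$ is an absolute constant.
\end{enumerate}
\end{THMMAIN}

\begin{proof}
A decomposition can be verified in polynomial time, so the problem is in NP.

For (i) and (ii) we reduce from $3$-SAT. Let $\varphi$ have variables $x_1,\dots,x_r$. We may assume that $\varphi$ is connected, after adding the tautologies $x_i\vee\neg x_i\vee x_{i+1}$ for $1\le i<r$. Construct $B$ and $\mathcal P$ with one idle bundle in each ring. The graph $B[\mathcal P]$ has no loops, since every loop of $B$ has been coupled. Let $G$ be obtained from it by inflating every edge.

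The graph $G$ is simple, and it is $2$-connected by Lemma~\ref{lem:conn}. It is $d$-regular if $d\ge6$, and all its degrees are $2$ or $4$ if $d=4$. By Lemmas~\ref{lem:inflate}, \ref{lem:choice}, \ref{lem:sound}, and~\ref{lem:complete}, $G$ is even-cycle decomposable if and only if $\varphi$ is satisfiable. For fixed $d$, the graph $G$ can be built in polynomial time and has size linear in that of $\varphi$. This proves (i) and (ii).

For (iii), take $d=4$, and let $\Gamma$ be an instance of the problem in Theorem~\ref{thm:mr}. Introduce a variable $x_g$ for each edge $g$ of $\Gamma$. At each vertex of $X$, require the three incident variables to be equal. At each vertex of $Y$, require exactly one of the three to be true. Express the requirement at a vertex $p$ by one clause for each forbidden assignment, and call these the \emph{clauses of $p$}. There are at most six of them. The resulting formula $\varphi$ is satisfiable if and only if $\Gamma$ is a yes-instance.

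For an edge $g=pq$ with $p\in X$ and $q\in Y$, order the ring of $x_g$ as follows:
\begin{enumerate}
\item an idle bundle $I_{g,p}$;
\item the elements of the occurrences in clauses of $p$;
\item an idle bundle $I_{g,q}$;
\item the elements of the occurrences in clauses of $q$.
\end{enumerate}
Let $r_g$ be the left end of $I_{g,q}$. Form $B'$ from $B$ by identifying the left ends of all the bundles $I_{g,p}$ with $p\in X$ into a single vertex $z$. Distinct rings share only $z$, so $B'$ and $B$ have the same cycles as sets of edges. Thus, for every $S\subseteq\mathcal P$, the signed graph $B'_S$ has a decomposition if and only if $B_S$ has one.

Let $G$ be obtained from $B'[\mathcal P]$ by inflating every edge. As before, $G$ is simple, and it is even-cycle decomposable if and only if $\varphi$ is satisfiable.

We finish by bounding the clique minors of $G$. For a vertex $p$ of $\Gamma$, on either side, let $V_p$ consist of
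\begin{itemize}
\item the vertices of the gadgets of the clauses of $p$;
\item the vertices of the elements and couplers of the occurrences in those clauses;
\item the right ends of the three idle bundles $I_{g,p}$; and
\item the vertices added when inflating edges incident with any of the above.
\end{itemize}
The sets $V_p$ partition the vertices of $G$ other than $z$ and the $r_g$, and $\abs{V_p}\le N$ for an absolute constant $N$. Outside $V_p$, the only neighbours of $V_p$ are $z$ and the three vertices $r_g$ with $g$ incident with $p$.

Regard the vertices $r_g$ as the vertices of the line graph of $\Gamma$. This line graph is planar because $\Gamma$ is cubic and planar. For each $p$, paste a complete graph on $\abs{V_p}+3$ vertices onto the triangle formed by the three edges at $p$. The resulting graph contains $G-z$ as a subgraph. Pasting graphs along cliques does not create a larger clique minor than is present in one of the parts. Hence $G-z$ has no $K_{N+4}$-minor, and $G$ has no $K_{N+5}$-minor. This proves (iii) with $t=N+5$.
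\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:regular} and~\ref{cor:eth}]
Rings and clause gadgets have an even number of edges, and coupling and inflation both preserve this parity. So every graph constructed for (ii) has an even number of edges. Applying the construction to arbitrarily large unsatisfiable formulas gives Corollary~\ref{cor:regular}.

The graph constructed for (i) from a formula with $m$ clauses has $O(m)$ vertices. Impagliazzo, Paturi, and Zane~\cite{IPZ} proved that, under the Exponential Time Hypothesis, $3$-SAT cannot be solved in time $2^{o(m)}$. Corollary~\ref{cor:eth} follows.
\end{proof}

\end{document}
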